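# Grothendieck rings for twisted products of flag varieties, and Bi's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi embedded the cluster algebra of a twisted product of flag varieties, with frozen variables not inverted, in the Grothendieck ring of a monoidal category $\mathscr C_{v,\beta}$, and conjectured that the two rings are equal. We determine this Grothendieck ring without localization: it is the upper cluster algebra with non-invertible frozen variables. We prove the quantum version as well. We then settle the conjecture in every Dynkin type. It holds in types $A_1$ and $A_2$ and fails in all others. In types $D$ and $E$, the category need not categorify any cluster algebra.

## 1. Introduction

Let $I$ be a connected Dynkin diagram of type $ADE$, with Weyl group $W$ and positive braid monoid $\mathrm{Br}^+$. Let $\beta$ be a word for $b\in \mathrm{Br}^+$, and let $v\le\delta(b)$, where $\delta$ is the Demazure product. Bao and Ye [BY], extending Ménard [M], attached a seed $\mathbf s(v,\beta)$ to the twisted product of flag varieties $\mathring{\mathcal Z}_{v,\beta}$. Bi [B1] attached to it a subcategory $\mathscr C_{v,\beta}$ of a Hernandez–Leclerc category and a subalgebra $\widehat{\mathcal A}_{v,b}$ of the bosonic extension.

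For a seed $\mathbf s$, let $\overline{\mathcal A}(\mathbf s)$ be the ring generated by all cluster variables, including the frozen ones. It is denoted $\mathcal A_0(\mathbf s)$ in [B1]. Let $\overline{\mathcal U}(\mathbf s)\supseteq\overline{\mathcal A}(\mathbf s)$ consist of the elements that, in every seed, are Laurent polynomials over $\mathbb Z$ with nonnegative frozen exponents. A subscript $q$ denotes the quantum version over $\mathbb K=\mathbb Z[q^{\pm1/2}]$.

### Known results

* For $v=e$, Kashiwara–Kim–Oh–Park proved $K_0(\mathscr C_{e,\beta})=\overline{\mathcal A}(\mathbf s(e,\beta))$ [K2]. See also Qin [Q].
* For general $v$, Bi proved $\overline{\mathcal A}(\mathbf s(v,\beta))\subseteq K_0(\mathscr C_{v,\beta})$, with cluster monomials given by real simple objects [B1, Theorem 1.1]. He conjectured equality [B1, Conjecture 1.2].
* Equality is known *after inverting the frozen variables*. Bi proved this, in quantum form, for braid varieties and duality data arising from $Q$-data [B2]. He also proved it for open Richardson varieties of type $ADE$, using quiver Hecke algebras [B3, B4].

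To our knowledge, the unlocalized ring had not been determined and the conjecture was open.

### New results

**Theorem A.** *For all $v\le\delta(b)$ and every complete duality datum, over any untwisted or twisted quantum affine algebra,*
$$K_0(\mathscr C_{v,\beta})=\overline{\mathcal U}(\mathbf s(v,\beta)),$$
*and every cluster monomial is the class of a real simple object. The $\mathbb K$-form of $\widehat{\mathcal A}_{v,b}$ spanned by its global basis equals $\overline{\mathcal U}_q(\mathbf s(v,\beta))$. It is a flat deformation of $K_0(\mathscr C_{v,\beta})$.*

**Theorem B.** *The equality $\overline{\mathcal A}(\mathbf s(v,\beta))=K_0(\mathscr C_{v,\beta})$ holds for all $(v,\beta)$ if and only if $I$ has type $A_1$ or $A_2$. If $1-2-3$ is any path in $I$, it fails for*
$$\beta=(2,1,3,2)^4,\qquad v=s_1s_3 .$$

**Theorem C.** *Suppose that a vertex $0$ of $I$ has three neighbours $1,2,3$. For the reduced word $\beta=(0,1,2,3,0,1,2,3,0)$ and $v=s_1s_2s_3$, the ring $K_0(\mathscr C_{v,\beta})$ is not generated by classes of real simple objects. Hence $\mathscr C_{v,\beta}$ is not a monoidal categorification of any cluster algebra.*

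Thus Theorem A is the correct form of the conjecture, and the original form cannot be repaired by changing the seed. We do not classify the individual pairs $(v,\beta)$ for which equality holds in rank at least three. Strict inclusions $\overline{\mathcal A}\subsetneq\overline{\mathcal U}$ in other settings appear in [BMS] and [F].

## 2. Background

### 2.1. Bosonic extensions

Let $\widehat{\mathcal A}_{\mathbb K}$ be the $\mathbb K$-span of the global basis of the bosonic extension of type $I$. Its generators are $f_{i,m}$ and its braid symmetries are $T_i$. Its specialization $\mathcal R$ at $q^{1/2}=1$ is a commutative ring graded by the root lattice. Write $f_i\in\mathcal R$ for the image of $f_{i,0}$.

The *variables* of a word $\omega=(j_1,\dots,j_n)$ for $c\in\mathrm{Br}^+$ are
$$z_k^\omega=T_{j_1}\cdots T_{j_{k-1}}f_{j_k},\qquad \operatorname{wt}z_k^\omega=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}.$$

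**(F1)** ([OP], [K1]; see [B1, §4].) The ordered monomials in the corresponding quantum root vectors form a $\mathbb K$-basis, the PBW basis, of a subalgebra $R_q(c)$ depending only on $c$. Its specialization is the polynomial ring $R(c)=\mathbb Z[z_1^\omega,\dots,z_n^\omega]$. The algebra $R_q(c)$ is spanned by part of the global basis, and the $T_i$ permute the global basis.

For $x\neq0$ in $R_q(c)$ or $R(c)$, let $\mathbf a^\omega(x)\in\mathbb N^n$ be the lexicographically largest PBW exponent of $x$. Then $\mathbf a^\omega(xy)=\mathbf a^\omega(x)+\mathbf a^\omega(y)$, and leading coefficients multiply up to a power of $q^{1/2}$. For a global basis element, $\mathbf a^\omega$ is the Lusztig parameter and the leading coefficient is a power of $q^{1/2}$.

Any two positive braids have a common right multiple. Hence $R_+=\bigcup_cR(c)$ and $R_{q,+}=\bigcup_cR_q(c)$ are rings, and
$$R_+=(T_cR_+)[z_1^\omega,\dots,z_n^\omega]\quad\text{is a polynomial ring over }T_cR_+. \tag{1}$$
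For $v\in W$ put
$$S(v,b)=R(b)\cap T_vR_+,\qquad S_q(v,b)=R_q(b)\cap T_vR_{q,+}.$$
The second ring is the $\mathbb K$-form of $\widehat{\mathcal A}_{v,b}$ in Theorem A.

For adjacent $i,j$, the formulas for $T_i$ [B1, Proposition 4.2] give $T_iT_jf_i=f_j$ and $T_if_j+T_jf_i=f_if_j$ in $\mathcal R$. So a braid move $(i,j,i)\to(j,i,j)$ changes the three variables involved by
$$(x,y,z)\longmapsto(z,\ xz-y,\ x). \tag{2}$$
A commutation move swaps two variables.

### 2.2. Seeds

The seed $\mathbf s(\omega)$ has vertices $1,\dots,n$. Write $k^+$ and $k^-$ for the next and previous positions with the same letter as $k$. The vertex $k$ is frozen if $k^+=\infty$. The arrows are $k\to k^+$, and $k\to l$ whenever $l<k<l^+<k^+$ and $j_k,j_l$ are adjacent. The variable $D_k$ is the normalized global basis element with parameter $\sum_{l\le k,\ j_l=j_k}e_l$, or its specialization.

**(F2)** ([K2, Theorems 9.4 and 9.7].) We have $R_q(c)=\overline{\mathcal A}_q(\mathbf s(\omega))$ and $R(c)=\overline{\mathcal A}(\mathbf s(\omega))$. Quantum cluster monomials are normalized global basis elements.

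To *delete* a set $H$ of vertices from a seed means to remove $H$ and freeze its remaining neighbours. The remaining mutations agree with those of the original seed. So cluster monomials of the new seed are cluster monomials of the original one.

Let $\beta=(i_1,\dots,i_r)$, and let $p_1<\dots<p_m$ be the positions of the leftmost reduced subword $\beta_v$ for $v$. Write $(i,k)$ for the $k$-th of the $n_i$ occurrences of $i$ in $\beta$. For $l=1,\dots,m$ in turn, suppose that $p_l=(i,d)$ is the $a$-th selected occurrence of $i$. Mutate successively at $(i,d-a+1),\dots,(i,n_i-a)$, and put $h_l=(i,n_i-a+1)$.

Let $\mathbf t$ be the seed obtained from $\mathbf s(\beta)$ by all these mutations, with variables $y_k$. Then $\mathbf s(v,\beta)$ is obtained from $\mathbf t$ by deleting $H=\{h_1,\dots,h_m\}$ [B1, Definition 2.6].

Choose a word $\omega$ that begins with $\beta_v$ and represents a right multiple of $b$, as in [B1, §5.2]. For $x\ne0$ in $R(b)$ or $R_q(b)$, let $\nu(x)\in\mathbb N^m$ consist of the first $m$ coordinates of $\mathbf a^\omega(x)$. Then $x$ lies in $S(v,b)$, respectively $S_q(v,b)$, exactly when $\nu(x)=0$.

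**(F3)** ([B1, Proposition 5.6 and Theorem 5.12].) The vector $\nu(D_k)$ is the restriction of $\mathbf a^\beta(D_k)$ to the positions $p_1,\dots,p_m$. Moreover,
$$\nu(y_k)=0\quad(k\notin H),\qquad \nu(y_{h_l})=\sum_{s\ge l,\ i_{p_s}=i_{p_l}}e_s .$$
The last formula is part (1) of that theorem at stage $l-1$, after which $h_l$ is never mutated. In particular, the $\nu(y_{h_l})$ are linearly independent.

### 2.3. Categories

Let $\mathscr C^0$ be the Hernandez–Leclerc category of any quantum affine algebra, and let $I$ be the $ADE$ diagram associated with it in [K2]. By [K2], a complete duality datum gives an isomorphism $\mathcal R\cong K_0(\mathscr C^0)$ with the following properties.

* Each $z_k^\omega$ is the class of a simple module.
* These modules generate a monoidal Serre subcategory $\mathscr C(c)$ with Grothendieck ring $R(c)$.
* Cluster monomials of $\mathbf s(\omega)$ are classes of real simple modules.

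Composing the isomorphism with $T_v$ gives the isomorphism of another complete duality datum. The category $\mathscr C^v$ is the union of the categories $\mathscr C(c)$ for that datum [B1, Proposition 6.6], so $K_0(\mathscr C^v)=T_vR_+$. By definition $\mathscr C_{v,\beta}=\mathscr C(b)\cap\mathscr C^v$. These descriptions make sense in every affine type. The Grothendieck group of a Serre subcategory is spanned by its simple classes, so
$$K_0(\mathscr C_{v,\beta})=S(v,b). \tag{3}$$

## 3. Proof of Theorem A

We treat the classical and quantum cases together. All our seeds admit a compatible form, so they have full rank. For a seed with variables $(x_k)_{k\in V}$ and a subset $V'\subseteq V$, let $\mathcal T_{V'}$ be the (quantum) Laurent ring in the $x_k$ with $k\in V'$. Let $x_k'$ be the mutation of $x_k$.

**Lemma 3.1.** *Write $u\in\mathcal T_V$ as $\sum_nu_{k,n}$ with $u_{k,n}\in\mathcal T_{V\setminus k}\,x_k^n$. Then $u\in\overline{\mathcal U}$ if and only if, for all $k$ and all $n>0$,*
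$$u_{k,-n}=0\quad(k\text{ frozen}),\qquad u_{k,-n}\in\mathcal T_{V\setminus k}\,(x'_k)^n\quad(k\text{ mutable}).$$

*Proof.* The condition at a mutable $k$ says that $u$ is Laurent in the seed mutated at $k$. By [BFZ, Corollary 1.9] and [BZ, Theorem 5.1], these conditions together say that $u$ is Laurent in every seed.

Under a mutation at $k$, the coefficients in $\mathcal T_{V\setminus k}$ are multiplied or divided by products of exchange binomials, with powers of $q^{1/2}$ inserted in the quantum case. These binomials have order zero in each frozen variable. So the order of $u$ in a frozen variable is the same in all seeds. ∎

**Lemma 3.2.** *Let $\mathbf s'$ be obtained from $\mathbf s$ by deleting $H$, and put $J=V\setminus H$. Then $\overline{\mathcal U}(\mathbf s')=\overline{\mathcal U}(\mathbf s)\cap\mathcal T_J$.*

*Proof.* For $u\in\mathcal T_J$ we compare the conditions of Lemma 3.1 for the two seeds. The conditions at $k\in H$ are vacuous. At a vertex $k\in J$ that is frozen in $\mathbf s$, or has no neighbour in $H$, the two conditions agree.

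Suppose that $k\in J$ is mutable in $\mathbf s$ and adjacent to $h\in H$. Grade the domain $\mathcal T_V$ by the degree in $x_h$. Then $x'_k$ is inhomogeneous, and so is every nonzero multiple of it. But $u_{k,-n}$ is homogeneous. So the condition for $\mathbf s$ says $u_{k,-n}=0$, which is the condition for $\mathbf s'$. ∎

The next lemma is known in several forms; see [Q]. We include a proof over our coefficient rings. Its classical half is the argument of [GLS].

**Lemma 3.3.** *$R(b)=\overline{\mathcal U}(\mathbf s(\beta))$ and $R_q(b)=\overline{\mathcal U}_q(\mathbf s(\beta))$.*

*Proof.* The inclusions $\subseteq$ follow from (F2).

*Classical case.* A divisor in $R(b)$ of a cluster variable is, up to sign, a Laurent monomial in a cluster containing that variable. Its exponents are nonnegative by Lemma 3.1. So cluster variables are prime in the factorial ring $R(b)$.

The reduced denominator of $u\in\overline{\mathcal U}$ is therefore a product of initial mutable variables. It does not contain $D_k$, because $u$ is Laurent in the seed mutated at $k$. Hence $u\in R(b)$.

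*Quantum case.* The vectors $\mathbf a^\beta(D_k)$ are linearly independent. For a nonzero Laurent polynomial $u=\sum c_{\mathbf n}D^{\mathbf n}$, let $\mathbf a(u)$ be the largest of the vectors $\sum_k n_k\mathbf a^\beta(D_k)$ with $c_{\mathbf n}\neq0$. Call the corresponding $c_{\mathbf n}$ the leading coefficient. Clearing denominators and using (F1), we see that on $R_q(b)$ and $R(b)$ these are the PBW leading exponent and, up to a unit, the PBW leading coefficient.

We claim that $\mathbf a(u)\in\mathbb N^r$ for $0\ne u\in\overline{\mathcal U}_q$. Induct on the order $e$ to which the leading coefficient vanishes at $q^{1/2}=1$. By Lemma 3.1, the specialization $\bar u$ lies in $\overline{\mathcal U}=R(b)$. If $e=0$, then $\mathbf a(u)=\mathbf a(\bar u)\in\mathbb N^r$.

If $e>0$, lift the PBW expansion of $\bar u$ to $w\in R_q(b)$. Then $w=0$ or $\mathbf a(w)<\mathbf a(u)$. The Laurent polynomial $(u-w)/(q^{1/2}-1)$ satisfies the conditions of Lemma 3.1, because the classical Laurent ring is a domain. It has leading exponent $\mathbf a(u)$ and vanishing order $e-1$. This proves the claim.

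We can therefore lower $\mathbf a(u)$ by subtracting a $\mathbb K$-multiple of a PBW monomial. The lexicographic order well-orders $\mathbb N^r$, so $u\in R_q(b)$. ∎

*Proof of Theorem A.* Let $R$ and $S$ stand for $R(b)$ and $S(v,b)$, or for their quantum versions. Use the seed $\mathbf t$ of §2.2, and let $J$ be the complement of $H$. Lemmas 3.2 and 3.3 give
$$\overline{\mathcal U}(\mathbf s(v,\beta))=R\cap\mathcal T_J .$$
We show that this ring is $S$. By (F3), $y_j\in S$ for $j\in J$.

Let $0\neq u\in R\cap\mathcal T_J$. For some monomial $M$ in the $y_j$, $j\in J$, the product $uM$ is a polynomial in these variables. So $\nu(u)=\nu(uM)-\nu(M)=0$, and $u\in S$.

Conversely, the monomials $y^{\mathbf e}$, $\mathbf e\in\mathbb N^H$, have distinct values of $\nu$ by (F3). Since $\nu$ vanishes on $S\setminus0$, they are left linearly independent over $S$. For $u\in S$, clearing denominators in its Laurent expansion gives
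$$uM\,y^{\mathbf e_0}=\sum_{\mathbf e\in\mathbb N^H}c_{\mathbf e}\,y^{\mathbf e},$$
where $M$ is a monomial and the $c_{\mathbf e}$ are polynomials in the $y_j$, $j\in J$. Linear independence gives $uM=c_{\mathbf e_0}$, so $u\in\mathcal T_J$.

Together with (3), this proves both equalities. A cluster monomial is the class of a real simple module by §2.3. That module belongs to $\mathscr C_{v,\beta}$ because its class lies in $K_0(\mathscr C_{v,\beta})$.

Finally, $R_q(b)$ and $T_vR_{q,+}$ are spanned by subsets of the global basis, and this basis specializes to a $\mathbb Z$-basis of $\mathcal R$. So $S_q(v,b)$ is free over $\mathbb K$ and specializes to $S(v,b)$. ∎

## 4. The conjecture fails in rank at least three

Let $\beta=(2,1,3,2)^4$, $v=s_1s_3$ and $\mathbf s=\mathbf s(v,\beta)$. By Theorem A we must show $\overline{\mathcal A}(\mathbf s)\ne\overline{\mathcal U}(\mathbf s)$. This depends only on the quiver, so we may assume that $I=A_3$.

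We construct a grading and an involution. The involution fixes the degree-zero part of $\overline{\mathcal A}(\mathbf s)$, but not that of $S(v,b)$.

### 4.1. The seed

Call the positions in the $n$-th block $a_n,l_n,r_n,d_n$, in this order. The arrows of $\mathbf s(\beta)$ are
$$a_n\to d_n\to a_{n+1},\qquad l_n\to l_{n+1},\qquad a_{n+1}\to l_n\to a_n,$$
and the same with $r$ in place of $l$.

We mutate at $l_1,l_2,l_3$ and then at $r_1,r_2,r_3$. Put $l_0=r_0=a_1$. When $l_n$ is mutated, its arrows are $a_{n+1}\to l_n$, $l_n\to l_{n-1}$ and $l_n\to l_{n+1}$. The mutation reverses these, creates $a_{n+1}\to l_{n-1}$, and cancels $l_{n+1}\to a_{n+1}$. At the end $l_4$ is adjacent only to $l_3$. The mutations at the $r_n$ behave in the same way and commute with these.

After deleting $l_4$ and $r_4$, the quiver of $\mathbf s$ consists of the path $a_1\to d_1\to a_2\to\dots\to a_4\to d_4$ and the six triangles
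$$l_{n-1}\to l_n\to a_{n+1}\to l_{n-1},\qquad r_{n-1}\to r_n\to a_{n+1}\to r_{n-1}\qquad(n=1,2,3). \tag{4}$$
The frozen vertices are $l_3,r_3,d_4$.

### 4.2. A grading and an involution

Put $\deg x=-\frac12(\alpha_1+\alpha_3,\operatorname{wt}x)$. All cluster variables are homogeneous. The element $s_2s_1s_3s_2$ swaps $\alpha_1$ and $\alpha_3$, so the word variables in every block have degrees $1,0,0,-1$. Hence $\deg D_{a_n}=1$, and the other $D_k$ have degree $0$.

The mutations above produce variables of degree $1$. So in $\mathbf s$, the variables at the $d_n$ have degree $0$ and all others have degree $1$.

Let $\iota$ be the automorphism of $\mathcal R$ induced by the diagram symmetry $1\leftrightarrow3$. This symmetry changes $\beta$ only by commutation moves. So $\iota$ permutes the $z_k^\beta$, the $D_k$, and the variables of $\mathbf s$ according to $l_n\leftrightarrow r_n$.

Put $E=\{a_1,a_2,a_3,a_4,l_1,l_2,r_1,r_2\}$.

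**Lemma 4.1.** *In every seed obtained from $\mathbf s$ by mutations in $E$, the variables at $E$ have degree $1$.*

*Proof.* Take an oriented pentagon $P_0\dots P_4$. Label $P_{n-1}P_n$ by $a_n$ and $P_0P_{n+1}$ by $l_n$. Take a second copy $P'_0\dots P'_4$, with $r_n$ in place of $l_n$. Glue the sides $a_1,\dots,a_4$ by $P_{n-1}\sim P'_n$ and $P_n\sim P'_{n-1}$.

The result is an oriented triangulated surface with arcs $E$, boundary segments $l_3,r_3$, and quiver (4). Every vertex is identified with $P_0$ or $P'_0$, so there are no punctures.

Mutations in $E$ act on this full subquiver by flips [FST, FT]. In a triangulation of an unpunctured surface, each arc has two incoming and two outgoing arrows, counting those to boundary segments. The variables at the $d_n$ have degree $0$. So, inductively, every exchange monomial has degree $2$ and every new variable has degree $1$. ∎

For a cluster monomial $x$ and a seed $\mathbf s'$, let $g^{\mathbf s'}(x)$ be the $g$-vector, indexed by the mutable vertices. We use four facts. The first three follow from [DWZ, Theorem 1.7]. The fourth is the *enough $g$-pairs property* of Cao and Li [CL, §4].

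1. The Laurent expansion of $x$ in $\mathbf s'$ contains a monomial whose mutable exponents are $g^{\mathbf s'}(x)$.
2. Mutating $\mathbf s'$ at $k$ replaces $g_k$ by $-g_k$, and $g_j$ by $g_j+[b_{jk}]_+g_k-b_{jk}\min(g_k,0)$ for $j\neq k$.
3. A non-frozen cluster variable is determined by its $g$-vector.
4. Given a non-frozen cluster variable $x$, there is a seed $\mathbf s'$, obtained from $\mathbf s$ by mutations in $E$, and a monomial $x'$ in its variables at $E$, such that $g^{\mathbf s}(x)|_E=g^{\mathbf s}(x')|_E$.

**Proposition 4.2.** *The involution $\iota$ fixes every element of degree $0$ in $\overline{\mathcal A}(\mathbf s)$.*

*Proof.* It suffices to show that all cluster variables have degree at least $0$, and that those of degree $0$ are fixed. This is clear for the frozen variables.

Let $x$ be non-frozen, and take $\mathbf s'$ and $x'$ as in fact 4. By fact 2, mutations in $E$ preserve the equality of the restrictions to $E$. So $g^{\mathbf s'}(x)|_E$ is the exponent vector of $x'$, which is nonnegative.

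Compute $\deg x$ from the monomial in fact 1. Its exponents at $l_3$ and $r_3$ are nonnegative, and the $d_n$ contribute nothing. Lemma 4.1 gives $\deg x\ge\deg x'\ge0$.

If $\deg x=0$, then $x'=1$. So $g^{\mathbf s}(x)$ is supported on $d_1,d_2,d_3$, which the symmetry fixes. Therefore $g^{\mathbf s}(\iota x)=g^{\mathbf s}(x)$, and $\iota x=x$ by fact 3. ∎

### 4.3. An element that changes sign

Put
$$Z_n=\begin{pmatrix}z_{a_n}&z_{l_n}\\ z_{r_n}&z_{d_n}\end{pmatrix},\qquad B(t)=\begin{pmatrix}t&-1\\1&0\end{pmatrix}.$$
Regard $2\times2$ matrices as vectors of length four, and define
$$\Theta=\det\,(Z_1^{\mathsf T},Z_2,Z_3^{\mathsf T},Z_4)\in R(b).$$
This is a nonzero element of degree $1+0+0-1=0$. Since $\iota$ transposes each $Z_n$, we have $\iota\Theta=-\Theta$. So $\Theta\notin\overline{\mathcal A}(\mathbf s)$, and it remains to prove $\Theta\in T_vR_+$.

By (2), the moves $(2,1,3,2,3)\to(2,1,2,3,2)\to(1,2,1,3,2)$ act on variables by
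$$(a,l,r,d,t)\mapsto(a,l,t,rt-d,r)\mapsto(t,\ at-l,\ a,\ rt-d,\ r).$$
Thus a letter $3$ with variable $t$ moves left through a block, becomes a letter $1$ with the same variable, and replaces $Z$ by $ZB(t)^{\mathsf T}$. Symmetrically, a letter $1$ becomes a letter $3$ and replaces $Z$ by $B(t)Z$.

Append the letters $1,3$ to $\beta$, call their variables $s,t$, and move them to the front. We obtain the word $(1,3)\beta$. Each of the four matrices $X=Z_1^{\mathsf T},Z_2,Z_3^{\mathsf T},Z_4$ is replaced by $B(s)XB(t)^{\mathsf T}$.

This linear map has determinant $1$. So $\Theta$ is also a polynomial in the last sixteen variables of $(1,3)\beta$, and these lie in $T_vR_+$. Hence
$$\Theta\in K_0(\mathscr C_{v,\beta})\setminus\overline{\mathcal A}(\mathbf s).$$
Every connected Dynkin diagram of rank at least three contains a path $1-2-3$. This proves the negative half of Theorem B. ∎

## 5. The conjecture holds in types $A_1$ and $A_2$

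### 5.1. Recognizing cluster variables

Let $D_i(\omega)$ be the variable of $\mathbf s(\omega)$ at the last letter $i$, or $1$ if there is none.

**(F4)** ([K2]; see also [B1, Propositions 4.17 and 5.9] and [SW].) Words for the same braid give mutation-equivalent seeds. We have $D_i(i)=f_i$. For $j\ne i$ we have $D_j(\omega i)=D_j(\omega)$ and $D_j(i\omega)=T_iD_j(\omega)$. The $T$-system reads
$$D_i(i\omega)\cdot T_iD_i(\omega i)=D_i(i\omega i)\cdot T_iD_i(\omega)+\prod_{j\text{ adjacent to }i}T_iD_j(\omega).$$
The mutations defining $\mathbf s(s_i,i\omega)$ are instances of this relation, and $\mathbf s(s_i,i\omega)=T_i\mathbf s(\omega)$.

Let $\mathcal X\subset R_+$ be the set of all cluster variables, frozen or not, in the mutation classes of all the seeds $\mathbf s(\omega)$. By (F4), $T_i\mathcal X\subseteq\mathcal X$. In particular every $z_k^\omega$ lies in $\mathcal X$.

**Lemma 5.1.** *If $v\le\delta(b)$, every element of $\mathcal X\cap S(v,b)$ is a cluster variable of $\mathbf s(v,\beta)$.*

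*Proof.* First let $\mathbf s'$ be obtained from a seed $\mathbf s$ by a deletion. Let $x$ be a cluster variable of $\mathbf s$ that lies in $\overline{\mathcal U}(\mathbf s')$. We claim that $x$ is a cluster variable of $\mathbf s'$. This is clear if $x$ is initial. Otherwise we use three theorems of Cao and Li [CL, §§6–7].

* The denominator vector of a non-initial $x$ is nonnegative. Its $k$-th entry is zero exactly when $x$ and $x_k$ lie in a common cluster.
* Variables that pairwise lie in common clusters all lie in one cluster.
* The seeds containing given variables form a connected subgraph of the exchange graph.

If $k$ is mutable in $\mathbf s$ but is not a mutable vertex of $\mathbf s'$, then $x_k$ is absent from the denominator of $x$. So $x$ and all these $x_k$ lie in one cluster, and that cluster is reached without mutating any such $k$. This proves the claim.

Now $\mathbf s(\omega)$ is obtained from $\mathbf s(\omega\omega')$ by deleting the positions of $\omega'$. By (F4) and the existence of common multiples, any $x\in\mathcal X$ is a cluster variable of some $\mathbf s(\beta\beta')$. If $x\in S(v,b)$, apply the claim twice, using Lemma 3.3 and then Theorem A. ∎

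The positive half of Theorem B therefore follows from the next statement.

**Proposition 5.2.** *In types $A_1$ and $A_2$, the ring $S(v,b)$ is generated by $\mathcal X\cap S(v,b)$, for all $v\in W$ and $b\in\mathrm{Br}^+$.*

We prove this by induction on the length of $b$. The cases $b=1$ and $v=e$ are clear.

### 5.2. Reduction to one derivation

Suppose that $b=\sigma_ib'$ and $s_iv<v$. Then (1) gives $S(v,b)=T_iS(s_iv,b')$, and induction applies. This settles type $A_1$ and the case $v=w_0$. By symmetry we may now assume that $v\in\{s_2,s_2s_1\}$, that $b=\sigma_1b'$, and that no word for $b$ begins with $2$.

If $v=s_2s_1$, then
$$T_vR_+=(T_vT_2R_+)[T_vf_2]=(T_1T_vR_+)[f_1].$$
Also $R(b)=(T_1R(b'))[f_1]$. By (1), $S(v,b)=(T_1S(v,b'))[f_1]$, and induction applies again.

Let $v=s_2$. The word $\beta$ has no consecutive letters $121$ or $212$, since this half twist could be moved to the front. So $\beta$ consists of alternating blocks, numbered $0,\dots,N$:
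$$\beta=1^{n_0}\,2^{1+n_1}\,1^{1+n_2}\cdots,\qquad n_0,\dots,n_{N-1}\ge1,\quad n_N\ge0 .$$
For $l\geq1$, call the first variable of block $l$ by the name $t_l$. For $l\ge0$, call the remaining variables of block $l$ by the names $y_{l,1},\dots,y_{l,n_l}$. Put $\Lambda=\mathbb Z[y_{l,s}]$, so that $R(b)=\Lambda[t_1,\dots,t_N]$. Write
$$Y_l=B(y_{l,1})\cdots B(y_{l,n_l})=\begin{pmatrix}\kappa_l&-\kappa'_l\\ \lambda_l&-\lambda'_l\end{pmatrix},\qquad \kappa'_l\lambda_l-\kappa_l\lambda'_l=1. \tag{5}$$
For $1\le k\le l\le N$ put
$$m_{k,l}=\kappa'_{k-1}\cdots\kappa'_{l-2}\,\kappa_{l-1},\qquad p_{k,l}=\kappa_{k-1}t_l-m_{k,l}t_k,$$
where $m_{l,l}=\kappa_{l-1}$.

Let $\partial_i=\partial/\partial f_i$ on $R_+=(T_iR_+)[f_i]$. Then $S:=S(s_2,b)$ is the kernel of $\partial_2$ on $R(b)$.

**Lemma 5.3.** *We have $\partial_2\Lambda=0$ and $\partial_2t_l=m_{1,l}$. For $c=\sigma_1^{n_0}\sigma_2$ we have $\partial_2T_c=\kappa'_0\,T_c\partial_1$.*

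*Proof.* Let $\{i,j\}=\{1,2\}$. By (1), $R_+$ is a polynomial ring in $f_j,T_jf_i,f_i$ over $T_{w_0}R_+$. Let $\eta_j$ be the partial derivative with respect to $T_jf_i$. Since $T_if_j+T_jf_i=f_if_j$, we have $\eta_i=-\eta_j$. We claim that
$$\partial_jT_i=f_i\,T_i\partial_j+T_i\eta_j,\qquad \eta_jT_i=-T_i\partial_j,\qquad \partial_jT_j=0,\qquad\eta_jT_j=T_j\partial_i .$$
The first two identities are checked on generators of $R_+=(T_jT_iR_+)[f_j,T_jf_i]$. Both sides vanish on $T_jT_iR_+$. On $f_j$ their values are $f_i$ and $-1$, respectively. On $T_jf_i$ their values are $1$ and $0$. The third identity is the definition of $\partial_j$, and the fourth follows from the second.

Suppose that $\partial_2T_c=e\,T_c\partial_j+e'\,T_c\eta_j$ for a prefix $c$ of $\beta$.

* If the next letter is $i$, with variable $y$, then $\partial_2y=0$, and $(e,e')$ becomes $(ey-e',e)$.
* If the next letter is $j$, with variable $t$, then $\partial_2t=e$. The pair becomes $(e',0)$, and $i,j$ swap roles.

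Start from $(e,e')=(1,0)$ and $j=2$. Since $(e,-e')B(y)=(ey-e',-e)$, the lemma follows. ∎

**Lemma 5.4.** *$S=\Lambda[p_{k,l}:k<l]$.*

*Proof.* The $p_{k,l}$ are killed by $\partial_2$. Both sides are $\Lambda$-modules, so it suffices to prove equality after localizing at each prime $\mathfrak p$ of $\Lambda$. By (5), $\kappa_l\in\mathfrak p$ implies $\kappa'_l\notin\mathfrak p$.

*Case 1: $\kappa_{s-1}\notin\mathfrak p$ for some $1\le s\le N$.* Take $s$ minimal. Then $m_{k,s}$ is a unit for all $k\le s$. So $t_s$, the $p_{k,s}$ with $k<s$, and the $p_{s,l}$ with $l>s$ are polynomial coordinates over $\Lambda_{\mathfrak p}$. In these coordinates $\partial_2=m_{1,s}\,\partial/\partial t_s$, and the assertion follows.

*Case 2: $\kappa_0,\dots,\kappa_{N-1}\in\mathfrak p$.* Then $\kappa'_0,\dots,\kappa'_{N-1}$ are units. Put $u_l=\kappa_{l-1}$ and $\tilde t_l=t_l/(\kappa'_0\cdots\kappa'_{l-2})$, so that $\partial_2\tilde t_l=u_l$.

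The kernel of $\sum_l u_l\,\partial/\partial\tilde t_l$ on $\mathbb Z[u,\tilde t]$ is generated by the $u_l$ and the $u_k\tilde t_l-u_l\tilde t_k$. Over $\mathbb Q$ this is the first fundamental theorem for $SL_2$, applied to the vectors $(u_l,\tilde t_l)$ and $(0,1)$. It holds over $\mathbb Z$ because the standard monomials in these minors span and have distinct monic leading terms [St, Chapter 3].

The polynomials $\kappa_0,\dots,\kappa_{N-1}$ have monic nonconstant leading terms $y_{l,1}\cdots y_{l,n_l}$ in disjoint sets of variables. So $\Lambda$ is free over the polynomial ring $\mathbb Z[u]$, and $\Lambda_{\mathfrak p}$ is flat over it. Kernels commute with flat base change. Finally, $u_k\tilde t_l-u_l\tilde t_k$ is a unit multiple of $p_{k,l}$. ∎

### 5.3. Generation by cluster variables

Let $A$ be the ring generated by $\mathcal X\cap S$. It contains $\Lambda$, so we may assume $N\ge2$.

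Write $b=cb''$ with $c=\sigma_1^{n_0}\sigma_2$. By Lemma 5.3, $S\cap T_cR(b'')=T_cS(s_1,b'')$, and this ring lies in $A$ by induction. Thus
$$p_{k,l}\in A\qquad(2\le k<l). \tag{6}$$
It remains to show that $p_{1,l}\in A$.

Let $B_i(z)\in SL_3$ act by $B(z)$ on the coordinates $i,i+1$. Put $B_\omega=B_{j_1}(z_1^\omega)\cdots B_{j_n}(z_n^\omega)$. Then $D_i(\omega)$ is the leading principal $i\times i$ minor of $B_\omega$ (compare [HJKP]).

Indeed, the relations in (F4) determine the $D_i(\omega)$ recursively, and the minors satisfy them. To check the $T$-system, let $M$ be the upper left $2\times2$ block of $\bigwedge^i(T_iB_\omega)$. Its determinant is the other leading minor. The relation becomes the elementary identity
$$(BM)_{11}(MB')_{11}=(BMB')_{11}M_{11}+\det M,\qquad B=B(z),\quad B'=B(z').$$

Let $\rho=(\rho_1,\rho_2,\rho_3)$ be the first row of $B_\omega$, as $\omega$ runs over the prefixes of $\beta$.

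**Lemma 5.5.** *We always have $\rho_1\in A$. If $k$ is odd, $k+2\le N$, and $\rho$ is taken at the end of block $k$, then $t_{k+2}\rho_1-\kappa_{k+1}\rho_3\in A$.*

*Proof.* Here $\nu$ is the degree in $f_2$ over $T_2R_+$. By (F3), $\nu(D_a)=0$ if $i_a=1$, and $\nu(D_a)=1$ if $i_a=2$. This proves the first assertion.

Let $a$ be the last position of block $k$. The exchange relation at $a$ in $\mathbf s(\beta)$ is
$$D_aD'_a=D_{a^+}\,\rho_1+D_{a^-}D_{a^+-1}.$$
The right side has $\nu\le1$. So $\nu(D'_a)=0$, and $D'_a\in\mathcal X\cap S$.

Let $[ij]$ be the minor in rows $1,2$ and columns $i,j$ of the matrix of the prefix ending at $a$. The first column of $B(t_{k+1})Y_{k+1}$ has the form $(\xi,\kappa_{k+1})^{\mathsf T}$. Hence
$$D_a=[12],\qquad D_{a^-}=-[13],\qquad D_{a^+-1}=\xi\rho_1+\kappa_{k+1}\rho_2,$$
$$D_{a^+}=t_{k+2}[12]+\xi[13]+\kappa_{k+1}[23].$$
Since $\rho_1[23]-\rho_2[13]+\rho_3[12]=0$, we get $D'_a=t_{k+2}\rho_1-\kappa_{k+1}\rho_3$. ∎

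For odd $k$, let $(r_k,\tau_k,w_k)$ be the row $\rho$ just after the letter with variable $t_k$. Both $r_k$ and $w_k$ are values of $\rho_1$, the latter taken two letters earlier. So both lie in $A$. For $l>k$ define
$$Q_{k,l}=r_kt_l+m_{k+1,l}\,\tau_k .$$
Since $(r_1,\tau_1)=(\kappa_0,-\kappa'_0t_1)$, we have $Q_{1,l}=p_{1,l}$. We prove $Q_{k,l}\in A$ by descending induction on odd $k$. Below, $\equiv$ means that the difference lies in $A$.

At the end of block $k$,
$$\rho_1=r_k,\qquad\rho_2\equiv\kappa_k\tau_k,\qquad\rho_3\equiv-\kappa'_k\tau_k .$$
One letter later the row is $(s,-r_k,\rho_3)$, where $s=t_{k+1}r_k+\rho_2\in A$. So $Q_{k,k+1}\equiv s$ lies in $A$. The second part of Lemma 5.5 gives $Q_{k,k+2}\in A$ when $k+2\le N$.

Now let $l>k+2$. Drop the subscript $k+1$ from $\kappa,\kappa',\lambda,\lambda'$. Multiplying by $Y_{k+1}$ and then by $B_2(t_{k+2})$ gives
$$r_{k+2}=\kappa s-\lambda r_k,\qquad \tau_{k+2}\equiv t_{k+2}(\lambda'r_k-\kappa's)-\kappa'_k\tau_k .$$
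Put $\mu=m_{k+3,l}$ and $p=p_{k+2,l}=\kappa t_l-\kappa'\mu t_{k+2}$. Then $p\in A$ by (6), and
$$Q_{k+2,l}\equiv sp-r_k(\lambda t_l-\lambda'\mu t_{k+2})-\mu\kappa'_k\tau_k .$$
By (5), $\kappa'(\lambda t_l-\lambda'\mu t_{k+2})=t_l+\lambda'p$. Also $\kappa'_k\kappa'\mu=m_{k+1,l}$. Therefore
$$\kappa'\,Q_{k+2,l}\equiv-Q_{k,l},$$
which completes the descending induction. So $p_{1,l}\in A$, and $S=A$ by Lemma 5.4. This proves Proposition 5.2 and Theorem B. ∎

## 6. Proof of Theorem C

Let $\beta=(0,1,2,3,0,1,2,3,0)$, $v=s_1s_2s_3$ and $S=K_0(\mathscr C_{v,\beta})$.

**The seed.** The arrows of $\mathbf s(\beta)$ are $1\to5\to9$ and, for $k=2,3,4$, the arrows $5\to k\to1$ and $k\to k+4\to5$. We mutate at $2,3,4$ and delete $6,7,8$. The result has mutable vertices $1,5$ and arrows
$$5\rightrightarrows1,\qquad 1\to k\to5\quad(k=2,3,4),\qquad5\to9 .$$
Put $u_0=y_1$, $u_1=y_5$, $F=y_9$ and $h=y_2y_3y_4$. Mutating alternately at the two mutable vertices gives cluster variables with
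$$u_{-1}u_1=Fu_0^2+h,\qquad u_{n-1}u_{n+1}=u_n^2+hF^{n-1}\quad(n\ge1).$$
As in the Kronecker computations of Sherman and Zelevinsky [SZ], set
$$\theta=\frac{u_1^2+Fu_0^2+h}{u_0u_1}.$$
Then
$$u_{-1}=\theta u_0-u_1,\qquad u_{n+1}=\theta u_n-Fu_{n-1}\quad(n\ge1). \tag{7}$$
Indeed, the linear recursion gives the correct $u_2$ and multiplies $u_{n-1}u_{n+1}-u_n^2$ by $F$ at each step. By (7), $\theta$ is Laurent in both adjacent seeds. So $\theta\in S$ by Lemma 3.1 and Theorem A.

**The ring.** Put $\Lambda=\mathbb Z[y_2,y_3,y_4,F]$ and $C=\Lambda[u_0,u_1,\theta]\subseteq S$. We claim that $S=C$.

Suppose that $x\in S$ and $u_0x\in C$. Write $u_0x=u_0c+\sum_n p_n\theta^n$ with $c\in C$ and $p_n\in\Lambda[u_1]$. By Lemma 3.1, $S\subseteq\Lambda[u_1^{\pm1},u_0,u_2]$. Modulo $u_0$, the latter ring is the polynomial ring in $u_2$ over $\Lambda[u_1^{\pm1}]/(u_1^2+h)$, and $\theta$ becomes $u_2/u_1$. So every $p_n$ is divisible by $u_1^2+h=u_0u_2$. As $u_2\in C$, we get $x\in C$.

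The same argument with $u_{-1}$ shows that $u_1x\in C$ implies $x\in C$. Every $x\in S$ has $(u_0u_1)^nx\in C$ for large $n$, so $S=C$.

**An indispensable generator.** Put $\gamma=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. The generators have the following weights.

| generator | $u_0$ | $u_1$ | $y_k$ ($k=2,3,4$) | $F$ | $\theta$ |
|---|---|---|---|---|---|
| weight | $\alpha_0$ | $\alpha_0+\gamma$ | $\gamma-\alpha_{k-1}$ | $2\gamma$ | $\gamma$ |

The only monomial of weight $\gamma$ is $\theta$. So $S_\gamma=\mathbb Z\theta$, and every homogeneous generating set of $S$ contains a nonzero element of $S_\gamma$.

Simple classes in $S$ are homogeneous. Indeed, $\beta$ is reduced, so they come from simple quiver Hecke modules by Schur–Weyl duality [K3]. They also have nonnegative Laurent coefficients, by the argument of [HL]: clearing denominators expresses the class of a module in terms of cluster monomials, which are distinct simple classes.

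Hence there is exactly one simple object $L$ of weight $\gamma$, and $[L]=\theta$. It remains to show that $L$ is not real. (Compare Leclerc's imaginary vectors [L].)

**The object $L$ is not real.** Let $N$ be the real simple object with class $h$. The composition factors of $N\otimes L$ have nonnegative Laurent expansions with sum $h\theta$. So each of them is divisible by $h$ in $S$, by Lemma 3.1. Each quotient lies in $S_\gamma$ and is therefore a positive multiple of $\theta$. Thus $N\otimes L$ is simple.

Suppose that $L$ is real. A tensor product of simple modules is simple if all pairwise products of its factors are simple [H]. So $N\otimes L^{\otimes3}$ is simple.

From (7) we obtain
$$u_0u_5-u_1u_4=h(\theta^3-2F\theta),\qquad u_1u_4-u_2u_3=hF\theta .$$
Adding these gives
$$u_0u_5+hF\theta=u_2u_3+h\theta^3 .$$
The right side is a sum of two simple classes, since $u_2u_3$ is a cluster monomial. Both terms on the left are classes of nonzero modules. So $hF\theta$ equals $h\theta^3$ or $u_2u_3$.

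The first is impossible because $\theta^2\ne F$. The second is impossible because setting $y_2=0$ kills $hF\theta$ and sends $u_2u_3$ to $u_1^5/u_0^3$. Hence $L$ is not real, and classes of real simple objects do not generate $S$.

In a monoidal categorification, the Grothendieck ring is generated by the cluster variables, and these are classes of real simple objects. This proves Theorem C. ∎
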